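\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ro}{\mbox{r.o.}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\zo}{\{0,1\}}

\begin{document}

\title{Shortest Witnesses and a Significant Separation\\ of NEXP from ACC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortnow and Santhanam strengthened Williams' theorem by showing that $\ACC$
circuits cannot simulate $\NEXP$ even robustly often, that is, on arbitrarily
long polynomial stretches of input lengths. We give a short proof of their
result. It needs no pseudorandom generator, no hardness amplification, no
nondeterministic time hierarchy and no succinct quasilinear Cook--Levin theorem.

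Two elementary arguments replace these tools. A witness that has been compressed
as far as possible is incompressible, so its blocks can serve directly as coin
tosses. And a satisfiability algorithm that saves a factor of two can be used to
remove the variables of a circuit one at a time.
\end{abstract}

\section{Introduction}

How much machinery does it take to prove that $\NEXP$ is hard for $\ACC$? The
satisfiability algorithm at the center of Williams' proof \cite{Wil14} takes a
paragraph to derive from the classical normal form for $\ACC$ circuits. Most of
the work lies in getting from the algorithm to the lower bound. There is more of
it if we also want the hard input lengths to be at most polynomially far apart.
This is the main circuit lower bound of Fortnow and Santhanam \cite{FS10}:
\[
\NEXP\not\subseteq\ro\ACC .
\]
Their proof draws on most of the techniques in their paper. Its ingredients
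include
\begin{itemize}
\item a robustly-often version of the easy witness argument of Impagliazzo,
Kabanets and Wigderson \cite{IKW02}, which rests on the Nisan--Wigderson generator
and on worst-case to average-case hardness amplification \cite{NW94,BFNW93};
\item a new hierarchy theorem for nondeterministic time with few guessed bits;
\item as in Williams' proof, a reduction from nondeterministic time to $3$SAT that
is both quasilinear and succinct.
\end{itemize}

Later work has streamlined parts of this route. Jahanjou, Miles and Viola
\cite{JMV13} make Williams' argument more direct by proving a stronger reduction
to $3$SAT. Murray and Williams \cite{MW18} prove a stronger easy witness lemma and
reach nondeterministic quasipolynomial time. Chen \cite{Che23} reorganizes the
method around nondeterministic pseudorandom generators. For the class
$\mathsf{E}^{\mathsf{NP}}$, no easy witness lemma is needed and an
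almost-everywhere bound is known \cite{CLW20}, but this does not give a hard
language in $\NEXP$. Every proof we know of that does give one uses a generator
built from a hard function.

We prove the full result, with a hard language in $\NE$, using none of the three
ingredients above. Beyond basic facts about machines and circuits, we quote three
classical theorems: the interactive proof for $\coNP$, the simulation of Turing
machines by circuits, and the normal form for $\ACC$. The argument of \cite{FS10}
relies on these, or on stronger forms of them, as well. We prove everything else,
including the satisfiability algorithm. The other results of \cite{FS10} are
neither used nor reproved here.

\subsection{Intuition and Techniques}

Suppose that $\NE$ has small $\ACC$ circuits. Then unsatisfiability of circuits of
size $n^a$, for a suitable constant $a$, cannot be certified in time $2^{O(n)}$.
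Otherwise we could certify the computation of a string that is too complex to have
a small circuit. This is Meyer's tableau argument \cite{KL82} combined with
diagonalization as in Kannan \cite{Kan82}. We use this one fact twice.

The first use shows that witnesses have short descriptions. Take a witness,
compress it, compress the result, and so on. Let $\lambda$ be the least length
that can be reached in this way from any witness. If $\lambda$ is small, we are
done. If it is large, a machine that is told $\lambda$ can guess a long string and
be sure that it is incompressible. The blocks of such a string cannot all be
unlucky coin tosses for an interactive proof, since an unlucky block can be named
with one bit fewer. So the machine can certify unsatisfiability, which is
impossible.

The second use finishes the proof. Williams' algorithm disposes of $n$ variables
of a circuit using only $2^{n-1}$ gates. The assertion that these gates have been
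evaluated correctly ranges over an $(n-1)$-bit gate number. We have therefore
traded $n$ variables for $n-1$. Repeating the trade leaves only $n$ variables, and
we try all their values. The danger is that each new circuit is polynomially
larger than the previous one. Short descriptions remove it: at every stage some
valid circuit has a description of one fixed polynomial length, and we continue
from that circuit.

Robustness costs almost nothing. All input lengths in the proof lie between $n$
and a fixed power of $n$, so one convention takes the place of the successive
refinements of robust sets in \cite{FS10}.

Several ideas here are borrowed. The plan of turning a hard witness into a
derandomization is due to Kabanets \cite{Kab01} and to \cite{IKW02}; see
\cite{AKRR11} for its connection with Kolmogorov complexity. Compression by ranking
goes back to Goldberg and Sipser \cite{GS91}. Iterated decompression and
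``compress or random'' arguments appear in the work of Je\v{r}\'abek \cite{Jer04}
and Korten \cite{Kor21,Kor22}. The satisfiability algorithm, and the device of
guessing a small circuit for the gate values of another circuit, are Williams'
\cite{Wil13,Wil14}. Small savings are amplified by repetition in the proofs of the
nondeterministic hierarchy \cite{Zak83}, in Paturi and Pudl\'ak \cite{PP10}, and in
Williams \cite{Wil24}. What we have not seen elsewhere is the use of a shortest
compression in place of a generator (Lemma~\ref{easy}), and the use of short
descriptions to keep variable elimination from blowing up (proof of
Theorem~\ref{main}).

\section{Preliminaries}

\subsection{Circuits, Programs and Robust Sets}

Circuits may use constants, NOT gates, and unbounded fan-in AND, OR and
$\mathrm{MOD}_q$ gates. A language is in $\ACC$ if it has nonuniform circuits of
polynomial size and constant depth for some fixed $q$. The \emph{size} of a circuit
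is the length of its encoding, which is at least its number of inputs and outputs.
A circuit of size $s$ can be evaluated in time $O(s^2)$.

\begin{definition}[\cite{FS10}]
A set $S$ of positive integers is \emph{robust} if for every $k$ it contains all
integers in some interval $[m,m^k]$ with $m\ge2$. A language is in $\ro\ACC$ if it
agrees with some language in $\ACC$ at all input lengths in some robust set.
\end{definition}

A \emph{program} is the code of a multitape Turing machine followed by a string of
data that the machine can read. It is nondeterministic unless we say otherwise.
Programs run on a fixed universal machine, which slows each machine down by at most
a logarithmic factor.

An \emph{$n$-program} is a program of length $O(n)$ that runs in time $2^{O(n)}$.
The hidden constant may be any constant fixed before $n$ is chosen. In our lemmas
it affects which $n$ are admissible, but it never affects the exponents $a$, $b$
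and $c$.

We say that $v$ \emph{compresses} $w$ if $|v|<|w|$ and $v$ is a deterministic
program that prints $w$ and halts within $|w|^3$ steps. If there is no such $v$,
then $w$ is \emph{incompressible}. By counting, there is an incompressible string
of each length $N$, and the first one can be found in time $2^{O(N)}$.

\subsection{Three Classical Results}

\begin{theorem}[Lund, Fortnow, Karloff and Nisan \cite{LFKN92}]\label{ip}
Every language in $\coNP$ has an interactive proof with a polynomial-time verifier
and the following properties. On members of the language, a deterministic prover
computable in polynomial space is accepted with probability $1$. On non-members,
every prover is accepted with probability at most $1/2$.
\end{theorem}

\begin{theorem}[Pippenger and Fischer \cite{PF79}]\label{pf}
If a deterministic multitape machine runs in time $T\ge\ell$ on inputs of length
$\ell$, then a fan-in two Boolean circuit with $O(T\log T)$ gates simulates it on
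these inputs. The circuit can be constructed in time $\poly(T)$.
\end{theorem}

\begin{theorem}[{Yao \cite{Yao90}, Beigel and Tarui \cite{BT94}; see
\cite[Lemma 4.1]{Wil14}}]\label{ybt}
Fix a depth and a modulus. Given a circuit $C(u)$ of size $s$ with this depth and
modulus, one can compute in time $2^{(\log s)^{O(1)}}$ a sum $p(u)$ of
$Q\le2^{(\log s)^{O(1)}}$ products of variables, and the table of a function
$H:\{0,\dots,Q\}\to\zo$, such that $C(u)=H(p(u))$ for all Boolean $u$.
\end{theorem}

\section{Robust Simulations}\label{sim}

Let $U$ consist of the strings $\pi10^i\,x10^j$ such that the parts $\pi10^i$ and
$x10^j$ have the same length $\ell$ and the program $\pi$ accepts $x$ within
$2^\ell$ steps. Clearly $U\in\NE$. Until the end of Section~\ref{sep} we assume that
$U\in\ro\ACC$. Fix $q$, $d$ and a robust set $S$ such that $U$ has polynomial-size
circuits of depth $d$ and modulus $q$ at the lengths in $S$. All $\mathrm{MOD}$
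gates below have this modulus.

\begin{definition}
A statement about $n$ holds \emph{for all good $n$} if there is a constant $K$
such that it holds whenever $n\ge K$ and $S$ contains all integers in $[n,n^K]$.
\end{definition}

Such $n$ exist for every $K$: choose $m\ge2$ with $[m,m^{K^2}]\subseteq S$ and take
$n=m^K$. Finitely many statements can be combined by taking the largest $K$. A
statement about $n$ can also be applied to $n^j$, for a constant $j$, by replacing
$K$ with $jK$. So ``for all good $n$'' can be used just like ``for all large $n$''.

\begin{lemma}\label{small}
There is an integer $c\ge1$ such that the following holds for all good $n$. Let $f$
map $O(n)$ bits to $O(n)$ bits, and suppose that some $n$-program accepts $(x,i)$
exactly when the $i$th bit of $f(x)$ is $1$. Then $f$ has a depth-$d$ circuit of
size at most $n^c$. In particular, this holds if a deterministic $n$-program
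computes $f$.
\end{lemma}

\begin{proof}
Take $\ell=O(n)$, $\ell\ge n$, larger than the length of the program, the length
of $(x,i)$, and the logarithm of the running time. Then $2\ell\in[n,n^2]\subseteq S$.
For each $i$, hardwire the program, $i$ and the padding into the circuit for $U$ at
length $2\ell$. The total size is bounded by a fixed polynomial in $\ell$. Let $c$
exceed its degree.
\end{proof}

\subsection{Unsatisfiability Is Hard to Certify}

A \emph{test} is a one-output circuit of depth at most $2d+\kappa$. Here $\kappa$
is an absolute constant, large enough for the constructions in Lemma~\ref{hard} and
Section~\ref{step}. A program \emph{refutes tests of size $s$} if, among tests of
size at most $s$, it accepts exactly the unsatisfiable ones.

\begin{lemma}\label{hard}
There is an integer $a\ge1$ such that, for all good $n$, no $n$-program refutes
tests of size $n^a$.
\end{lemma}

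\begin{proof}
Let $N=n^{c+1}$, and let $z$ be the first incompressible string of length $N$. A
fixed one-tape machine on input $1^N$ halts in fewer than $2^r$ steps, where
$r=O(N)$, with $z$ at the start of its tape. For $0\le i,j<2^r$, let $T(i,j)$ be the
symbol in cell $j$ at time $i$, together with the state if the head is there. The
halting configuration is repeated to fill the tableau. A deterministic $N$-program
computes $T$, so $T$ has a depth-$d$ circuit of size at most $N^c$ by
Lemma~\ref{small}.

Let $F$ be any depth-$d$ circuit of size at most $N^c$ with the same numbers of
inputs and outputs. Let $E_F(i,j)$ output $1$ if $F(i,j)$ breaks the rules of the
machine. For $i=0$ this means that it differs from the initial configuration. For
$i>0$ it means that it differs from the entry determined by $F(i-1,j-1)$,
$F(i-1,j)$ and $F(i-1,j+1)$, with cells outside the tableau read as blank. Adding
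$\pm1$ and comparing with a constant take constant depth and polynomial size. So
$E_F$ is a test of size at most $n^a$, for some $a$ depending only on $c$. By
induction on $i$, it is unsatisfiable if and only if $F$ computes $T$.

Suppose that an $n$-program $\pi$ refutes tests of size $n^a$. On input $j<N$, guess
$F$, and accept if $\pi$ accepts $E_F$ and $F(2^r-1,j)$ shows the symbol $1$. This
is an $n$-program, and it accepts exactly when $z_j=1$. By Lemma~\ref{small}, the
map $j\mapsto z_j$ has a circuit of size at most $n^c$. A program holding this
circuit and the number $N$ has length $O(n^c)<N$, and it prints $z$ in time
$O(Nn^{2c}\log n)<N^3$. This contradicts the choice of $z$.
\end{proof}

\subsection{Easy Witnesses}

The \emph{$n$-blocks} of a string are obtained by cutting it into consecutive pieces
of length $n$ and ignoring any shorter piece at the end.

\begin{lemma}\label{blocks}
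The following holds for all good $n$. Let $B\subseteq\zo^n$ be decided by a
deterministic $n$-program, with $|B|\le2^{n-1}$. Then every incompressible string
$v$ of length at least $n^{c+2}$ has an $n$-block outside $B$.
\end{lemma}

\begin{proof}
Consider the map that takes $i\in\zo^{n-1}$ to the element of rank $i$ in $B$, or to
$0^n$ if there is none. A deterministic $n$-program computes it by enumerating $B$.
By Lemma~\ref{small}, it has a circuit $G$ of size at most $n^c$.

Suppose that all the blocks of $v$ lie in $B$. Then $v$ is printed by a program
holding $G$, the leftover bits of $v$, and the ranks of the blocks. We save one bit
on each of at least $n^{c+1}$ blocks, and spend $O(n^c)$ bits on $G$, delimiters and
code. The running time is $O(|v|\,n^{2c}\log|v|)<|v|^3$. So this program compresses
$v$, a contradiction.
\end{proof}

\begin{lemma}\label{easy}
There is an integer $b\ge1$ such that the following holds for all good $n$. Let $R$
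be the set of strings of length at most $2^n$ accepted by some $n$-program. If $R$
is nonempty, then some member of $R$ is printed by a deterministic $n^b$-program.
\end{lemma}

\begin{proof}
We first choose $b$. Apply Theorem~\ref{ip} to the language of unsatisfiable tests.
Choose an integer $e\ge a$ such that, on each test of size at most $n^a$, the
verifier runs in time $n^e$ and the honest prover's next message is computed from
the transcript by a deterministic $n^e$-program. By Lemma~\ref{small}, the honest
prover has a circuit of size at most $\ell=n^{ec}$. Give the verifier exactly $\ell$
coins, some of them unused. Define $b$ by $n^b=\ell^{\,c+2}$.

A \emph{chain} is a sequence $v_0,\dots,v_j$, with $j\ge0$, such that $v_0\in R$ and
each $v_{i+1}$ compresses $v_i$. Lengths decrease along a chain, so $j\le2^n$, and an
$n$-program can guess and check a chain. Let $\lambda$ be the least length of a
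string that ends a chain. \emph{Every string of length $\lambda$ that ends a chain is
incompressible}, since otherwise that chain could be extended.

If $\lambda<n^b$, take a chain with $|v_j|=\lambda$. A deterministic program holding
$v_j$ and the number $j$ prints $v_0$ by running the universal machine $j$ times. It
has length $O(n^b)$ and runs in time $2^{O(n)}$, as required.

Suppose instead that $\lambda\ge n^b$. For a test $C$ of size at most $n^a$ and a
prover circuit $P$ of size at most $\ell$, let $B(C,P)\subseteq\zo^\ell$ be the set of
coin sequences on which the verifier accepts. A deterministic $\ell$-program decides
this set in time $\poly(n)$. Consider the following procedure on input $C$.
\begin{enumerate}
\item Guess and check a chain that ends in a string $v$ of length $\lambda$.
\item Guess a prover circuit $P$ of size at most $\ell$.
\item Accept if every $\ell$-block of $v$ lies in $B(C,P)$.
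\end{enumerate}
It needs to hold only the program for $R$ and the numbers $n$ and $\lambda\le2^n$.
Hence it is an $n$-program.

If $C$ is unsatisfiable, the honest $P$ gives $B(C,P)=\zo^\ell$, and the procedure
accepts. If $C$ is satisfiable, then $|B(C,P)|\le2^{\ell-1}$ for every $P$. Every
$v$ that passes step 1 is incompressible and has length at least $\ell^{\,c+2}$, so
step 3 fails by Lemma~\ref{blocks}. The procedure therefore refutes tests of size
$n^a$, contrary to Lemma~\ref{hard}.
\end{proof}

\section{The Significant Separation}\label{sep}

\subsection{Removing One Variable}\label{step}

We use Williams' algorithm in the following form.

\begin{lemma}\label{sat}
Fix $k$, and let $n$ be large enough. Given a test $C(x,y)$ of size at most $n^k$ with
$|x|\ge1$ and $|y|=n$, one can deterministically construct in time $2^{O(n)}$ a
circuit $A_C(x)$ that computes $\bigvee_y C(x,y)$. It consists of fan-in two NAND
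gates and has exactly $2^{n-1}$ nodes, counting its inputs.
\end{lemma}

The proof is in the appendix. The depth of $A_C$ is not restricted.

Let $C(x,y)$ be as in the lemma, with $t>n$ variables in all. Number the nodes of
$A_C$ by $(n-1)$-bit strings in topological order, inputs first. The \emph{wiring
function} of $A_C$ sends a gate to its two predecessors, and an input node to $(0,0)$.

Let $W=(W_1,W_2)$ be a depth-$d$ circuit that computes the wiring function. Let
$V(x,g)$ be any one-output depth-$d$ circuit, which we regard as a guess at the value
of node $g$ on input $x$. Define $C'(x,g)$ to output $0$ exactly when all of the
following hold:
\begin{enumerate}
\item $V(x,i)=x_i$ for every input node $i$;
\item if $g$ is a gate, then
$V(x,g)=\mathrm{NAND}\bigl(V(x,W_1(g)),\,V(x,W_2(g))\bigr)$;
\item $V(x,o)=0$, where $o$ is the output node.
\end{enumerate}
We call $C'$ the \emph{successor} of $C$ built from $W$ and $V$.

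\begin{lemma}\label{succ}
The successor $C'$ is a test with $t-1$ variables. Its size is at most a fixed
polynomial in the sizes of $W$ and $V$, whatever the size of $C$. It is unsatisfiable
if and only if $C$ is unsatisfiable and $V$ gives the true node values of $A_C$.
\end{lemma}

\begin{proof}
There are $(t-n)+(n-1)$ variables. The circuit consists of one copy of $W$, $O(t)$
copies of $V$, a comparison of $g$ with a constant, and constant-depth logic that
combines the results. Its depth is $2d+O(1)$, and the size bound follows because $V$
has size at least $t-1$. By induction on $g$, conditions 1 and 2 hold for all $(x,g)$
exactly when $V$ gives the true node values. In that case condition 3 holds for all
$x$ exactly when $C$ is unsatisfiable.
\end{proof}

If $C$, $W$ and $V$ have size at most $n^k$, then in time $2^{O(n)}$ we can construct
$A_C$, check $W$ on all its inputs, and build $C'$. We do not check $V$.

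\subsection{The Lower Bound}

\begin{theorem}\label{main}
$U\notin\ro\ACC$. Hence $\NE\not\subseteq\ro\ACC$ and $\NEXP\not\subseteq\ro\ACC$.
\end{theorem}

\begin{proof}
Assume otherwise, and take $a$, $b$ and $c$ from Section~\ref{sim}. Let $n$ be good
and put $m=n^a$. Fix $k$ such that $n^k\ge m^{bc}$ and every successor built from
circuits of size at most $m^{bc}$ has size at most $n^k$. By Lemma~\ref{succ}, $k$ can
be chosen to depend only on $a$, $b$ and $c$.

Let $C$ be a test of size at most $m$. A \emph{descent} from $C$ is a sequence
$C=C_0,C_1,\dots,C_j$ in which each test is a successor of the one before, and all
the tests and all the circuits $W$ and $V$ used have size at most $n^k$. Each step
removes a variable, so $j\le m$. A descent can therefore be guessed and checked in
time $2^{O(n)}$.

\medskip\noindent\emph{Claim. If $C$ is unsatisfiable, then some descent from $C$ ends
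in an unsatisfiable test with at most $n$ variables.}
\medskip

Let $R_j$ be the set of unsatisfiable tests that end a $j$-step descent from $C$. Then
$R_0=\{C\}$, and all members of $R_j$ have the same number of variables. It suffices
to show that if $R_j$ is nonempty and this number exceeds $n$, then $R_{j+1}$ is
nonempty.

The members of $R_j$ have size at most $n^k\le2^m$. The set $R_j$ is accepted by an
$m$-program that holds $C$, $n$ and $j$: it guesses and checks a descent ending in its
input, and then tries all of the at most $2^m$ assignments. The hidden constant does
not depend on $C$ or $j$. By Lemma~\ref{easy}, some $D\in R_j$ is printed by a
deterministic $m^b$-program.

Consequently, deterministic $m^b$-programs compute the wiring function and the node
values of $A_D$: they print $D$, construct $A_D$, and inspect or evaluate it. By
Lemma~\ref{small}, these two functions have depth-$d$ circuits $W$ and $V$ of size at
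most $m^{bc}$. The successor of $D$ built from them has size at most $n^k$, and it is
unsatisfiable by Lemma~\ref{succ}. It therefore lies in $R_{j+1}$, which proves the
claim.

Now consider the following $n$-program. On input a test $C$ of size at most $m$, it
guesses and checks a descent from $C$ that ends in a test with at most $n$ variables.
It accepts if exhaustive search shows this last test to be unsatisfiable. By the
claim, it accepts every unsatisfiable $C$. By Lemma~\ref{succ}, applied backwards
along the descent, it accepts no satisfiable $C$. So it refutes tests of size $n^a$,
contrary to Lemma~\ref{hard}.
\end{proof}

\section{Conclusion and Open Problems}

The significant separation of $\NEXP$ from $\ACC$ follows from Williams' algorithm,
the interactive proof for $\coNP$, and a counting argument. The limitations of $\ACC$
circuits enter only through Lemma~\ref{sat}, and robustness enters only through the
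definition of good $n$.

The proof uses the simulation at several polynomially related lengths, so it does not
give an almost-everywhere separation. It also applies the assumed circuits to
exponential-time computations, so it does not recover the lower bound of Murray and
Williams for quasipolynomial time. Can shortest compressions replace the generator in
their easy witness lemma too? And can the one remaining use of an interactive proof
be avoided?

\section*{Appendix}

The algorithm below is due to Williams \cite{Wil14}. We include it to keep the paper
self-contained.

\begin{proof}[Proof of Lemma~\ref{sat}]
Let $h=\lceil\log^2n\rceil$. We first show that a multitape machine, given $C$ and $x$,
can compute $\bigvee_yC(x,y)$ in time $2^{n-h}\poly(n)$.

Write $y=(u,v)$ with $|v|=h$. As a circuit in $u$, the disjunction
$\bigvee_vC(x,u,v)$ has constant depth and size $2^{O(\log^2n)}$. By Theorem~\ref{ybt},
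we can write it as $H(p(u))$ in time $2^{(\log n)^{O(1)}}$. List the $2^{n-h}$
coefficients of the multilinear polynomial $p$, indexing each monomial by its
characteristic vector. For each variable $u_i$ in turn, add every entry whose index has
$u_i=0$ to the entry whose index differs from it only in $u_i$. At the end, entry $u$ is
the sum of the coefficients of all monomials contained in $u$, which is $p(u)$. Sort
these values and scan them against the table of $H$ to see whether any has $H(p(u))=1$.

Each of the $O(n)$ stages takes a constant number of merge sorts and scans of
$O(2^{n-h})$ records of $\poly(n)$ bits. This gives the stated time bound.

By Theorem~\ref{pf}, in time $2^{O(n)}$ we can construct a circuit with
$2^{n-h}\poly(n)$ gates that simulates this machine. Hardwire $C$ and convert to NAND
gates, making the constants from one of the inputs. For large $n$ the result has fewer
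than $2^{n-1}$ nodes, and we add dummy gates to reach that number.
\end{proof}

\end{document}
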